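\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

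\title{A short proof of excess decay near polyhedral cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the excess decay theorem of Colombo, Edelen and Spolaor for minimal varifolds near a polyhedral cone $\bC_0^2\times\R^m$. The varifold is never parameterized near the singular set of the cone, and Simon's regularity theorem for triple junctions is not used. The non-linear estimates come from the first variation by an induction on the strata, and the linear decay comes from one eigenfunction expansion. We also deduce the integrability of the equiangular nets in $\bbS^2$ from Cauchy's sign lemma, with no case-by-case computation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the decay estimate that underlies the regularity theory of minimal varifolds near polyhedral cones. We have the following question in mind.

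\begin{question}\label{q:main}
Let $\bC=\bC_0^2\times\R^m$, with $\bC_0$ the cone over an equiangular geodesic net, and let $M$ be a stationary integral varifold close to $\bC$. To prove that at a smaller scale $M$ is closer still to a copy of $\bC$, must one first know what $M$ looks like near the singular set of $\bC$?
\end{question}

Decay estimates of this kind were proved by Allard \cite{All} near a plane, and by Allard--Almgren \cite{AA} near an integrable cone with an isolated singularity. Taylor \cite{Tay} treated the singularities of two-dimensional soap films by a different method, which uses minimality. Simon \cite{Sim} found how to handle cylinders $\bC_0\times\R^m$ whose cross-section is smooth away from the origin, provided the points of high density leave no holes along the axis. He deduced an $\eps$-regularity theorem near the triple junction $\bY\times\R^{n-1}$. His scheme has since been carried over to other settings, for instance to Brakke flows by Stuvard--Tonegawa \cite{ST}.

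Colombo--Edelen--Spolaor \cite{CES} extended Simon's decay theorem to polyhedral cross-sections, and used it to describe the top three strata of minimizing clusters and size-minimizing currents. Theirs is the only proof of this extension that we know. It applies Simon's $\eps$-regularity theorem along the edges of $\bC$, in order to write $M$ as a union of graphs over perturbed wedges. It then runs Simon's argument a second time, keeping track of both the graphs and their domains.

\vspace{3mm}

We show that the answer to Question \ref{q:main} is no. The full statement is Theorem \ref{thm:main}. For stationary varifolds it contains the following, in the notation of Section \ref{sec:prelim}.

\begin{theorem}[Colombo--Edelen--Spolaor]
Let $\bC^n=\bC_0^2\times\R^m$, with $\bC_0$ an integrable polyhedral cone. There are $c(\bC),\mu(\bC)>0$, and for each $\theta\in(0,1]$ a number $\delta(\bC,\theta)>0$, with the following property. Let $M$ be a stationary integral varifold in $B_1$ which satisfies the $\delta$-no-holes condition and
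\[
\theta_M(0)\ge\theta_\bC(0),\qquad \mu_M(B_1)\le\tfrac32\theta_\bC(0),\qquad \int_{M}d_\bC^2\le\delta^2 .
\]
Then for some rotation $q$ we have
\[
\theta^{-n-2}\int_{M\cap B_\theta}d_{q(\bC)}^2\le c\,\theta^\mu\int_{M}d_\bC^2 .
\]
\end{theorem}

From geometric measure theory we use only monotonicity, compactness, constancy, Allard's theorem and Almgren's stratification. Two changes make the proof short.

The first is in the non-linear estimates. We prove two inequalities, one for the tilt of $M$ and one for its mass, in a form that makes sense on every stratum of $\bC$ and can be carried by induction from one stratum to the next. This replaces both Simon's $\eps$-regularity theorem and the graphical decomposition of \cite{CES}.

The second is in the linear theory. We treat the blow-up as a finite-energy weak solution, and expand it in eigenfunctions on the link of the whole cone $\bC$. This replaces the Hardt--Simon inequality, the ODE analysis of homogeneous solutions, the hole-filling argument, and the repeated blow-ups used to remove the linear part. It also gives an explicit exponent $\mu$.

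Much is borrowed. The blow-up strategy is Simon's \cite{Sim}. So are the types of test field in Sections \ref{sec:drop} and \ref{sec:decay}, the absorption argument in Section \ref{sec:move}, the parity argument in Lemma \ref{lem:Y}, and the way the junction condition is obtained from the first variation. The compatibility conditions, the notion of integrability, and the use of connectedness to control multiplicity are from \cite{CES}, where eigenfunctions on the net also appear. Induction over a polyhedral cone, and spectral analysis on its link, are used by Edelen--Li \cite{EL} in a free-boundary problem. What we believe to be new is the inductive Theorem \ref{thm:est} and the resulting route through the linear theory. We do not repeat the applications given in \cite{CES}.

\section{Notation and preliminaries}\label{sec:prelim}

We fix $n=2+m$ and work in $\R^{n+k}$. We write $R=|X|$, $d_A$ for the distance to a set $A$, and $\omega_n$ for the volume of the unit $n$-ball. A \emph{varifold in $U$} will mean an integral $n$-varifold $M$ of finite mass in the open set $U$, with bounded mean curvature and no boundary. Thus
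\begin{equation}\label{eq:fv}
\int_M\dv_MV=-\int_MH_M\cdot V\quad\text{for all }V\in C^1_c(U,\R^{n+k}),\qquad \Lambda_M:=\|H_M\|_{L^\infty}<\infty .
\end{equation}
Integrals over $M$ are taken with respect to the mass measure $\mu_M$. The density is normalized as $\theta_M(P)=\lim_{\rho\to0}\rho^{-n}\mu_M(B_\rho(P))$. The symbol $V^\perp$ denotes the component of $V$ normal to the varifold or cone under consideration.

Constants $c$ may depend on the cone and on fixed auxiliary sets and test functions. In Section \ref{sec:est}, and in the conclusions of our statements, they never depend on the varifold or on the sequence of varifolds.

\subsection{One-sided excess, holes}

For a varifold $M$ in $U$ and a closed set $\bK$, put
\[
E(M,\bK,U)=\int_{M\cap U}d_\bK^2+\Lambda_M .
\]
The scale-invariant excess of \cite{CES} is
\[
E_\delta(M,\bK,\rho)=\rho^{-n-2}\int_{M\cap B_\rho}d_\bK^2+\delta^{-1}\rho\,\|H_M\|_{L^\infty(B_\rho)},\qquad \delta\in(0,1].
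\]

\begin{definition}
Let $\bC=\bC_0\times\R^m$. A varifold $M$ in $B_1$ satisfies the \emph{$\delta$-no-holes condition} if each ball $B_\delta(0,y)$ with $y\in\R^m$, $|y|<1/2$, contains a point $Z$ with $\theta_M(Z)\ge\theta_\bC(0)$.
\end{definition}

\subsection{Polyhedral cones}

Let $\bY$ be the union of three rays meeting at $120^\circ$. A \emph{polyhedral cone} $\bC_0\subset\R^{2+k}$ is the multiplicity-one cone over a finite geodesic net $\Gamma\subset\bbS^{1+k}$ whose arcs meet in threes at $120^\circ$. We require that $\bC_0$ is not invariant along any line. The cones over the arcs are called \emph{wedges}.

\begin{definition}
A \emph{model cone of type $\ell\in\{0,1,2\}$} is a rotated copy of $\bK=\bK_0\times\R^{n-\ell}$. Here $\bK_0$ is $\{0\}$ if $\ell=0$, is $\bY$ if $\ell=1$, and is a polyhedral cone with connected net if $\ell=2$.
\end{definition}

Given $\bK$, we write $X=(x,y)\in\R^{\ell+k}\times\R^{n-\ell}$ and $r=|x|$. The \emph{spine} is $\{r=0\}$. The \emph{faces} are the components of $\reg\bK$, and $\pi_F$ is the projection normal to the face $F$. The \emph{edges} of a cone of type $2$ are the components of $\sing\bK\cap\{r>0\}$. Near each of its points $P$, the cone $\bK$ coincides with $P+\bK_P$ for a model cone $\bK_P$. The type of $\bK_P$ is less than $\ell$ if $P$ is off the spine.

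The planes of the faces intersect exactly in the spine. For $\ell\le1$ this is clear. For $\ell=2$, a line lying in the planes of all the wedges would pass through every vertex of $\Gamma$, which would force $\bC_0$ to be $\bY\times\R$ or a plane. Hence
\begin{equation}\label{eq:span}
|a|\le c\max_F|\pi_Fa|\qquad\text{for all }a\in\R^{\ell+k}\times\{0\}.
\end{equation}

\subsection{Compatible Jacobi fields}

A \emph{normal field} on a cone assigns to each regular point a vector normal to the cone.

\begin{definition}[\cite{CES}]\label{def:int}
A normal field on a polyhedral cone $\bC_0$, linear on each wedge, is a \emph{linear compatible Jacobi field} if at each point of each singular ray:
\begin{enumerate}
\item[A)] its three boundary values are the normal components of a single vector;
\item[B)] its three conormal derivatives add up to zero.
\end{enumerate}
The cone $\bC_0$ is \emph{integrable} if every such field equals $(A_0x)^\perp$ for some skew-symmetric matrix $A_0$.
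\end{definition}

\begin{lemma}\label{lem:conn}
The net of an integrable polyhedral cone is connected.
\end{lemma}

\begin{proof}
Suppose $\Gamma=\Gamma_1\sqcup\Gamma_2$, with both parts closed and non-empty. Choose $p_j\in\Gamma_j$ maximizing $p_1\cdot p_2$. Then $p_2\ne\pm p_1$. The outgoing unit tangents of $\Gamma$ at any point add up to zero, so by maximality $p_2$ is orthogonal to those at $p_1$, and vice versa.

Let $A$ be skew-symmetric. The field equal to $(Ax)^\perp$ over $\Gamma_1$ and to $0$ over $\Gamma_2$ satisfies A) and B), because the three conormals at a vertex add up to zero. So it equals $(A_0x)^\perp$ for some skew-symmetric $A_0$. Then $(A-A_0)p_1$ is tangent to an arc at $p_1$, and $A_0p_2$ is tangent to an arc at $p_2$. Therefore
\[
Ap_1\cdot p_2=(A-A_0)p_1\cdot p_2-p_1\cdot A_0p_2=0 .
\]
This cannot hold for every $A$, since $p_1,p_2$ are linearly independent.
\end{proof}

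So if $\bC_0$ is integrable, then $\bC=\bC_0\times\R^m$ is a model cone of type $2$. On $\bC$ we use a weak notion of Jacobi field.

\begin{definition}\label{def:jac}
Let $\cW(U)$ be the space of normal fields on $\bC\cap U$ with the following two properties. They lie in $W^{1,2}(F\cap B)$ for each face $F$ and each ball $B\Subset U$. Their three traces satisfy A) at almost every point of each edge. We call $v\in\cW(U)$ a \emph{Jacobi field in $U$} if
\[
\int_\bC Dv\cdot D\varphi=0\qquad\text{for every }\varphi\in\cW(U)\text{ with compact support in }U .
\]
\end{definition}

The space $\cW(U)$ is closed under multiplication by Lipschitz functions. So being a Jacobi field is a local property, and testing with $\chi^2v$ gives
\begin{equation}\label{eq:cacc}
\int_\bC\chi^2|Dv|^2\le4\int_\bC|D\chi|^2|v|^2\qquad\text{for }\chi\in C^1_c(U).
\end{equation}
For a constant vector $a$, the field $a^\perp$ is a Jacobi field with zero gradient.

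\subsection{Background results}

We write $M_i\to\bK$ \emph{in $U$} if $\Lambda_{M_i}\to0$ and the $M_i$ converge in $U$, as varifolds, to $\bK$ with multiplicity one. We use the following standard facts. For (F1)--(F3) see \cite{All,GMT}, and for (F4) see \cite{Wh}.

\begin{enumerate}
\item[(F1)] \emph{Monotonicity.} The ratio $e^{\Lambda_M\rho}\rho^{-n}\mu_M(B_\rho(P))$ increases with $\rho$, and $\theta_M\ge\omega_n$ on $\spt M$. In particular, if $M_i\to\bK$ then the supports converge locally in Hausdorff distance. If $\Lambda_M,\rho\le1$, then
\[
\int_{M\cap B_\rho}\frac{|X^\perp|^2}{R^{n+2}}\le\rho^{-n}\mu_M(B_\rho)-\theta_M(0)+c\,\Lambda_M\,\rho^{1-n}\mu_M(B_\rho).
\]
\item[(F2)] \emph{Compactness and constancy.} A sequence with bounded mass and $\Lambda_{M_i}\to0$ subconverges to a stationary integral varifold. A stationary varifold supported in a connected open piece of an $n$-plane has constant multiplicity there.
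\item[(F3)] \emph{Allard's theorem.} Near a point of density $\omega_n$, a varifold is a $C^1$ submanifold of multiplicity one. Suppose $M_i\to\bK$ in $U$, and $\Omega\Subset U\cap\reg\bK$. Then for large $i$, the part of $M_i$ in a fixed tubular neighborhood of $\Omega$ is the multiplicity-one graph of a normal field $u_i$. Moreover $u_i\to0$ in $C^1(\Omega)$, and
\[
\|u_i\|_{C^{1,1/2}(\Omega)}\le c\,E(M_i,\bK,U)^{1/2}.
\]
\item[(F4)] \emph{Stratification.} Outside a set of Hausdorff dimension at most $n-2$, each point of $\spt M$ has a tangent cone which is the product of a one-dimensional stationary integral cone with $\R^{n-1}$.
\end{enumerate}

We record two consequences.

\begin{lemma}[Multiplicity one]\label{lem:mult}
Let $\bK$ have type $2$. Let $U$ be either $B_1$, or a set $B_1\cap\{r>r_0\}$ with $\mu_\bK(U)>\frac34\theta_\bK(0)$. Let $M_i$ be varifolds in $U$, of mass at most $\frac32\theta_\bK(0)$, whose supports meet a fixed compact subset of $U$. If $E(M_i,\bK,U)\to0$, then $M_i\to\bK$ in $U$.
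\end{lemma}

\begin{proof}
Any subsequential limit is stationary, integral and supported in $\bK$. By (F2) it has constant multiplicity on each $F\cap U$. The only linear relation among three conormals at $120^\circ$ is that their sum vanishes, so faces sharing an edge have the same multiplicity. As the net is connected, the limit is an integer multiple of $\bK$. The integer is less than $2$ by the mass bound, and positive by (F1).
\end{proof}

\begin{lemma}[No holes for $\bY$]\label{lem:Y}
Let $\bK$ have type $1$, and let $M_i\to\bK$ in $B_1$. Then there are points $Z_i\to0$ with $\theta_{M_i}(Z_i)\ge\theta_\bK(0)=\frac32\omega_n$.
\end{lemma}

\begin{proof}
Otherwise there is a $t\in(0,1/4)$ such that $\theta_{M_i}<\frac32\omega_n$ in $B_{2t}$ for arbitrarily large $i$. Fix such an $i$. A tangent cone as in (F4) with density less than $\frac32\omega_n$ is a multiplicity-one plane. So by (F3) and (F4), the singular set of $M_i$ in $B_{2t}$ is relatively closed and has dimension at most $n-2$.

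Hence there is a ball $D\subset\R^{n-1}\cap\{|y|<t\}$ such that $N=\spt M_i\cap\{r\le t,\ y\in D\}$ contains no singular point. If $i$ is large, (F3) applied near $\{r=t\}$ shows that $N$ is a $C^1$ manifold whose boundary consists of three graphs over $D$. The projection $N\to D$ is proper, and is a three-sheeted covering on $\partial N$. This contradicts degree theory mod $2$: after smoothing $N$ and the projection, a regular fiber would be a compact curve with exactly three endpoints.
\end{proof}

\section{Main Theorem}

\begin{theorem}[Excess decay]\label{thm:main}
Let $\bC=\bC_0^2\times\R^m$, where $\bC_0\subset\R^{2+k}$ is an integrable polyhedral cone. There are positive constants $c,\gamma,\mu$ depending only on $\bC$, and for each $\theta\in(0,1]$ a number $\delta(\bC,\theta)\in(0,1)$, with the following property.

Let $M$ be a varifold in $B_1$ which satisfies the $\delta$-no-holes condition and
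\[
\mu_M(B_1)\le\tfrac32\theta_\bC(0),\qquad E_\delta(M,\bC,1)\le\delta^2 .
\]
Let $Z\in B_\delta$ be any point with $\theta_M(Z)\ge\theta_\bC(0)$, and let $\zeta$ be its component normal to the spine. Then there is a $q\in SO(n+k)$ such that
\begin{gather*}
|\zeta|+|q-\Id|\le\gamma\,E_\delta(M,\bC,1)^{1/2},\\
E_\delta(M,q(\bC)+\zeta,\theta)\le c\,\theta^\mu E_\delta(M,\bC,1).
\end{gather*}
In particular, if $\theta_M(0)\ge\theta_\bC(0)$, then the conclusion holds with $\zeta=0$.
\end{theorem}

A point $Z$ exists by the no-holes condition. Since $c$ and $\mu$ do not depend on $\theta$, we can fix $\theta(\bC)$ so that the excess is halved. Unlike in \cite{CES}, the constant $\gamma$ does not depend on $\theta$ either.

\begin{remark}
Theorem 3.1 in the arXiv version of \cite{CES} assumes only $0\in\spt M$, and has no translation $\zeta$. Read literally, that statement is false. One must either allow the translation or assume $\theta_M(0)\ge\theta_\bC(0)$, and Theorem \ref{thm:main} covers both readings. The applications in \cite{CES} are made at points of density at least $\theta_\bC(0)$, and are not affected.

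For a counterexample, take a unit vector $a\in\bC_0\times\{0\}$ and let $M_t=\bC-ta$. For small $t$ all the hypotheses hold, $0\in\spt M_t$, and $E_\delta(M_t,\bC,1)\le ct^2$. Suppose that $|q_t-\Id|=O(t)$. Along a subsequence $t^{-1}(q_t-\Id)\to A$, and then
\[
\liminf_{t\to0}t^{-2}E_\delta(M_t,q_t(\bC),\theta)\ge\theta^{-n-2}\int_{\bC\cap B_\theta}|(a+AX)^\perp|^2\ge\frac{\theta^{-2}}{c(\bC,a)} .
\]
The last step follows by scaling, because by \eqref{eq:span} the field $a^\perp$ lies outside the finite-dimensional space of fields that are linear on each face. So rotations alone give no decay for small $\theta$.
\end{remark}

\subsection{Outline of proof}

In Section \ref{sec:est} we show that about any point of high density, $M$ approaches a translate of the local model at an almost linear rate. In Section \ref{sec:jac} we show that a Jacobi field with the corresponding property along the spine is an infinitesimal rigid motion, up to a term that decays faster than linearly. In Section \ref{sec:blow} we blow up, using graphs over compact subsets of $\reg\bC$ only, and combine the two results. Section \ref{sec:nets} is not needed for Theorem \ref{thm:main}. It verifies the integrability hypothesis for cones in $\R^3$.

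\section{$L^2$ estimates}\label{sec:est}

Let $\bK$ be a model cone. A Lipschitz vector field $T$ on an open subset of $\R^{n+k}$ is \emph{tangent} if $\pi_FT=0$ on each face $F$. We put $\|T\|=\sup|T|+\Lip T$. A smooth function $f$ on $\R^{n+k}$ is \emph{adapted} if $\pi_F\nabla f=0$ on each face $F$. Sums, products and smooth functions of adapted functions are adapted. A radial bump function about $P$ is adapted if it is supported in a ball where $\bK=P+\bK_P$, or in a ball disjoint from $\bK$.

The aim of this section is the following result. Only C), and a special case of A), are used later. The rest is there to make the induction work.

\begin{theorem}\label{thm:est}
Let $\bK$ be a model cone of type $\ell$, let $M_i\to\bK$ in $B_1$, and write $E_i=E(M_i,\bK,B_1)$. If $\ell\ge1$, suppose that there are points $Z_i\to0$ with $\theta_{M_i}(Z_i)\ge\theta_\bK(0)$, and let $\zeta_i$ be the component of $Z_i$ normal to the spine. Then each of the following holds for large $i$.

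A) Tilt estimate: for all tangent fields $T$ on $B_1$ simultaneously,
\[
\int_{M_i\cap B_{1/40}}|T^\perp|^2\le c(\bK)\,\|T\|^2E_i .
\]

B) Mass estimate: given an adapted function $f\ge0$ in $C_c^\infty(B_{1/40})$,
\[
\int_{M_i}f\le\int_\bK f+c(\bK,f)\,E_i .
\]

C) Decay estimate: if $\ell\ge1$, then $|\zeta_i|^2\le c(\bK)E_i$, and given $\alpha\in(0,1]$,
\[
\int_{M_i\cap B_\rho(Z_i)}d_{\bK+\zeta_i}^2\le c(\bK,\alpha)\,\rho^{n+2-\alpha}E_i\qquad\text{for all }\rho\le1/2 .
\]
\end{theorem}

The proof is by induction on $\ell$, and occupies the rest of this section.

\subsection{The flat case}

We start with the usual Caccioppoli inequality, which requires no closeness to $\bK$.

\begin{lemma}\label{lem:flat}
Let $G\subset U$ be compact and disjoint from $\sing\bK$. For any varifold $M$ in $U$ and any tangent field $T$ on $U$,
\[
\int_{M\cap G}|T^\perp|^2\le c\,\|T\|^2E(M,\bK,U),
\]
where $c$ depends on $\bK$, $G$, $U$ and an upper bound for $\mu_M(U)$.
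\end{lemma}

\begin{proof}
Cover $G$ by finitely many balls $B$ with $2B\subset U$, of two kinds. For the first kind, $d_\bK$ is bounded below on $B$, and the estimate on $B$ is trivial. For the second kind, $B$ is centered on a face $F$ and $d_\bK(X)=|\pi_FX|$ on $2B$.

In the second case let $\pi_M$ be the projection normal to $M$. Then $\dv_M(\pi_FX)=\frac12|\pi_F-\pi_M|^2$, and the part of $\pi_FX$ tangent to $M$ has length at most $|\pi_F-\pi_M|\,d_\bK$. Test \eqref{eq:fv} with $\chi^2\pi_FX$, where $\chi$ is a cutoff between $B$ and $2B$. By Cauchy--Schwarz we get $\int_{M\cap B}|\pi_F-\pi_M|^2\le cE(M,\bK,U)$. Finally, comparing $T(X)$ with $T(X-\pi_FX)$ gives $|T^\perp|\le\|T\|\,(d_\bK+|\pi_F-\pi_M|)$ on $B$.
\end{proof}

This proves A) for $\ell=0$. For B) with $\ell=0$, write $M_i$ as the graph of $u_i$ using (F3). The area element is $1+O(|Du_i|^2)$. Since $f$ is adapted, $f(X+u_i)=f(X)+O(|u_i|^2)$. Both errors are at most $cE_i$.

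From now on $\ell\in\{1,2\}$, and we assume Theorem \ref{thm:est} for all smaller types.

\subsection{Estimates away from the spine}

\begin{lemma}\label{lem:off}
Let $U$ be a bounded open set disjoint from the spine, and let $M_i\to\bK$ in $U$. Then A) holds with $B_{1/40}$ replaced by any compact $G\subset U$, for tangent fields on $U$. Likewise B) holds for every adapted $f\ge0$ in $C^\infty_c(U)$. Here $E_i=E(M_i,\bK,U)$, and the constants also depend on $G$ and $U$.
\end{lemma}

\begin{proof}
A point of $U\setminus\bK$ has a neighborhood which eventually misses $\spt M_i$. For $P\in U\cap\bK$, choose $s\le1$ such that $B_{4s}(P)\subset U$ and $\bK=P+\bK_P$ in this ball. Then $s^{-1}(M_i-P)\to\bK_P$ in $B_1$, with excess at most $s^{-n-2}E_i$. The cone $\bK_P$ has type $0$ or $1$, and less than $\ell$. In type $1$ the points $Z_i$ are supplied by Lemma \ref{lem:Y}. So by induction A) and B) hold in $B_{s/40}(P)$.

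Now cover $G$ and $\spt f$ by finitely many such neighborhoods. This gives A). For B), take adapted radial bump functions $\phi_j\ge0$ in these neighborhoods, with $\sum_j\phi_j>0$ on $\spt f$. Then add up the estimates for the adapted functions $f\phi_j/\sum_l\phi_l$.
\end{proof}

For fields that vanish on the spine, the tilt estimate scales correctly and can be summed over dyadic scales. Put $Q=\{r\le1/8,\ |y|\le1/8\}$.

\begin{lemma}\label{lem:sum}
Let $M_i\to\bK$ in $B_1$. For large $i$, every tangent field $T$ on $B_1$ with values in $\R^{\ell+k}\times\{0\}$ satisfies
\[
\int_{M_i\cap Q}|T^\perp|^2\le c\,\|T\|^2E_i .
\]
\end{lemma}

\begin{proof}
Let $G=\{1/4\le r\le1/2,\ |y|\le1/2\}$ and $U=B_1\cap\{r>r_0\}$, where $r_0\in(0,1/4)$ is fixed so that $\mu_\bK(U)>\frac34\theta_\bK(0)$. We claim that \emph{every} varifold $M$ in $U$ of mass at most $\frac32\theta_\bK(0)$, and every tangent field $T$ on $U$, satisfy
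\begin{equation}\label{eq:annulus}
\int_{M\cap G}|T^\perp|^2\le c\,\|T\|^2E(M,\bK,U).
\end{equation}
For $\ell=1$ this is Lemma \ref{lem:flat}. For $\ell=2$, suppose that $M'_j$ and $T_j$ violate \eqref{eq:annulus} with $c=j$ and $\|T_j\|=1$. The left side is positive and bounded, so $\spt M_j'$ meets $G$ and $E(M_j',\bK,U)\to0$. By Lemma \ref{lem:mult} we have $M_j'\to\bK$ in $U$, and this contradicts Lemma \ref{lem:off}.

Now let $T$ be as in the statement. By continuity and \eqref{eq:span}, $T$ vanishes on the spine. Let $P$ be a point of the spine with $|P|\le1/2$, and let $\rho\le1/4$. Then $\rho^{-1}T(P+\rho\,\cdot)$ is a tangent field on $B_1$ of norm at most $2\|T\|$. By convergence at radius $1/4$ and monotonicity, $\mu_{M_i}(B_\rho(P))\le\frac32\theta_\bK(0)\rho^n$ for large $i$, uniformly in $P$ and $\rho$. So \eqref{eq:annulus} applies to $\rho^{-1}(M_i-P)$, and gives
\[
\int_{M_i\cap(P+\rho G)}|T^\perp|^2\le c\,\|T\|^2\Big(\int_{M_i\cap(P+\rho U)}d_\bK^2+\rho^{n+3}\Lambda_{M_i}\Big).
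\]
Sum this over $\rho=2^{-j}$ with $j\ge2$, and over $P\in(\rho/n)\mathbb Z^{n-\ell}$ with $|P|\le1/2$. The sets $P+\rho G$ cover $Q\cap\{r>0\}$, the sets $P+\rho U$ have bounded overlap, and the sum of the terms $\rho^{n+3}$ is finite.
\end{proof}

\subsection{Density drop}\label{sec:drop}

We prove the mass estimate by using the first variation to move the test function off the spine. Let $e_1,\dots,e_{n-\ell}$ be an orthonormal basis of the spine, and define on $M_i$
\[
\sigma^2=\sum_j|e_j^\perp|^2 .
\]
We write $x$ also for the tangent field $(x,0)$. Note that $\dv_{M_i}x=\ell+\sigma^2$.

Let $f\ge0$ be adapted and compactly supported in $B_{1/8}$. Fix a smooth non-increasing function $\chi(r)$, equal to $1$ for $r\le1/10$ and to $0$ for $r\ge1/8$. Set
\[
h(x,y)=\int_0^1f(tx,y)\,t^{\ell-1}\,dt,\qquad\psi=\chi h,\qquad g=(1-\chi)f-r\chi'h .
\]
These functions are smooth and non-negative. They are adapted, because each face is invariant under $(x,y)\mapsto(tx,y)$. The function $\psi$ is supported in $Q$, and $g$ is supported in $Q\cap\{r\ge1/10\}$. Since $\ell h+x\cdot\nabla h=f$, we have $\ell\psi+x\cdot\nabla\psi=f-g$. Therefore
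\begin{equation}\label{eq:div}
\dv_{M_i}(\psi x)=f-g+\psi\sigma^2-x^\perp\cdot(\nabla\psi)^\perp .
\end{equation}
The same identity holds on $\bK$, where the last two terms vanish. As $\bK$ is stationary, $\int_\bK f=\int_\bK g$.

A non-negative function with bounded second derivatives satisfies $|\nabla\psi|^2\le c\psi$. So $|(\nabla_y\psi)^\perp|\le c\,\psi^{1/2}\sigma$, and
\[
|x^\perp\cdot(\nabla\psi)^\perp|\le\tfrac12\psi\sigma^2+c\,|x^\perp|^2+|(\nabla_x\psi)^\perp|^2 .
\]
Both $x$ and $\nabla_x\psi$ are fields of the kind treated in Lemma \ref{lem:sum}. Integrate \eqref{eq:div} over $M_i$, and then apply Lemma \ref{lem:off} to $g$. For large $i$ we obtain
\begin{equation}\label{eq:mass}
\int_{M_i}f+\frac12\int_{M_i}\psi\sigma^2\le\int_{M_i}g+cE_i\le\int_\bK g+cE_i=\int_\bK f+cE_i .
\end{equation}
This proves B).

Suppose now that $\theta_{M_i}(0)\ge\theta_\bK(0)$. Take $f=\phi(R)$, with $\phi$ non-increasing and equal to $1$ on $[0,1/10]$. Then $\psi=1/\ell$ on $B_{1/10}$, and by (F1),
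\[
\int_{M_i}f-\int_\bK f=\int_{1/10}^{1/8}|\phi'(\rho)|\big(\mu_{M_i}(B_\rho)-\theta_\bK(0)\rho^n\big)\,d\rho\ge10^{-n}\int_{M_i\cap B_{1/10}}\frac{|X^\perp|^2}{R^{n+2}}-c\Lambda_{M_i}.
\]
Comparing with \eqref{eq:mass}, we find
\begin{equation}\label{eq:drop}
\int_{M_i\cap B_{1/10}}\Big(\frac{|X^\perp|^2}{R^{n+2}}+\sigma^2\Big)\le cE_i .
\end{equation}

\subsection{Decay estimate}\label{sec:decay}

We continue to assume that $\theta_{M_i}(0)\ge\theta_\bK(0)$. By mollifying on the sphere, approximate $d_\bK/R$ uniformly by $0$-homogeneous functions $w\ge0$, smooth off the origin, with $w+R|\nabla w|\le c$. Let $\xi$ be a cutoff between $B_{1/20}$ and $B_{1/10}$, and put
\[
V=\xi^2w^2R^{\alpha-n}X .
\]
This field is admissible in \eqref{eq:fv}, since cutting it off in $B_\eps$ produces an error $O(\eps^\alpha)$.

We have $\dv_{M_i}(R^{\alpha-n}X)\ge\alpha R^{\alpha-n}$. Since $X\cdot\nabla w=0$, the derivative of $w$ along the part of $X$ tangent to $M_i$ is $-X^\perp\cdot\nabla w$. Hence
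\[
\dv_{M_i}V\ge\xi^2R^{\alpha-n}\Big(\alpha w^2-c\,w\,\frac{|X^\perp|}{R}\Big)-c\,|\nabla\xi|\,w^2 .
\]
Integrate, apply Cauchy--Schwarz, and let $w\to d_\bK/R$. With \eqref{eq:drop} this gives
\[
\int_{M_i\cap B_{1/20}}\frac{d_\bK^2}{R^{n+2-\alpha}}\le c(\bK,\alpha)\Big(\int_{M_i\cap B_{1/10}}\frac{|X^\perp|^2}{R^{n+2}}+E_i\Big)\le c(\bK,\alpha)E_i .
\]
In particular,
\begin{equation}\label{eq:decay0}
\int_{M_i\cap B_\rho}d_\bK^2\le c(\bK,\alpha)\,\rho^{n+2-\alpha}E_i\qquad\text{for all }\rho\le1 .
\end{equation}

\subsection{Moving the point}\label{sec:move}

Now let $Z_i$ be as in Theorem \ref{thm:est}. The varifolds $2(M_i-Z_i)$ converge to $\bK$ in $B_1$, and have density at least $\theta_\bK(0)$ at the origin. Their excess is at most $c(E_i+|\zeta_i|^2)$, because $\bK+Z_i=\bK+\zeta_i$ and $d_{\bK+\zeta_i}\le d_\bK+|\zeta_i|$. So \eqref{eq:drop} and \eqref{eq:decay0} give, for $\rho\le1/2$,
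\begin{equation}\label{eq:moved}
\int_{M_i\cap B_{1/40}}\sigma^2\le c\,(E_i+|\zeta_i|^2),\qquad\int_{M_i\cap B_\rho(Z_i)}d_{\bK+\zeta_i}^2\le c(\bK,\alpha)\,\rho^{n+2-\alpha}(E_i+|\zeta_i|^2).
\end{equation}

To bound $\zeta_i$, fix for each face $F$ a ball $D_F\subset B_{1/2}$, centered on $F$, such that $d_\bK(X)=|\pi_FX|$ on $2D_F$. Fix $\rho\le1/2$. For large $i$ we have $\rho D_F\subset B_\rho(Z_i)$ and $\mu_{M_i}(\rho D_F)\ge\rho^n/c$. Moreover, on $\rho D_F$,
\[
|\pi_F\zeta_i|\le|\pi_FX|+|\pi_F(X-\zeta_i)|=d_\bK+d_{\bK+\zeta_i}.
\]
By \eqref{eq:span}, and \eqref{eq:moved} with $\alpha=1$, we deduce
\[
\rho^n|\zeta_i|^2\le cE_i+c\,\rho^{n+1}(E_i+|\zeta_i|^2),
\]
with $c$ independent of $\rho$. Choosing $\rho(\bK)$ small gives $|\zeta_i|^2\le cE_i$. Now C) follows from \eqref{eq:moved}.

Finally, split a tangent field as $T=T_x+T_y$, with $T_y$ parallel to the spine. Both parts are tangent. The first is controlled by Lemma \ref{lem:sum}. The second satisfies $|T_y^\perp|\le\|T\|\sigma$, and is controlled by \eqref{eq:moved}. This proves A), and completes the proof of Theorem \ref{thm:est}. \qed

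\section{Jacobi fields}\label{sec:jac}

In this section and the next, $\bC=\bC_0\times\R^m$ with $\bC_0$ integrable.

\begin{theorem}[Linear decay]\label{thm:lin}
There are $c(\bC)$ and $\mu(\bC)\in(0,1]$ with the following property. Let $v$ be a Jacobi field in $B_{1/4}$, with $\int_{\bC\cap B_{1/4}}|v|^2\le1$. Suppose that there are vectors $\kappa(P)\in\R^{2+k}\times\{0\}$, one for each point $P\in B_{1/4}$ of the spine, and constants $c_\alpha$, one for each $\alpha\in(0,1)$, such that
\begin{equation}\label{eq:hyp}
\int_{\bC\cap B_\rho(P)}|v-\kappa(P)^\perp|^2\le c_\alpha\,\rho^{n+2-\alpha}\qquad\text{whenever }B_\rho(P)\subset B_{1/4}.
\end{equation}
Then there is a skew-symmetric matrix $A$ with $|A|\le c$, such that
\[
\int_{\bC\cap B_\theta}|v-(\kappa(0)+AX)^\perp|^2\le c\,\theta^{n+2+\mu}\qquad\text{for all }\theta\le1/4 .
\]
\end{theorem}

\subsection{Eigenfunctions on the link}

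Let $\Sigma=\bC\cap\partial B_1$. Each face meets $\partial B_1$ in a connected Lipschitz domain of a great sphere. Let $\cW(\Sigma)$ be the space of normal fields which are $W^{1,2}$ on each of these domains, and whose traces satisfy A) of Definition \ref{def:int}. This is a Hilbert space which embeds densely and compactly in the $L^2$ normal fields. So there is an $L^2$-orthonormal basis of fields $\Phi_p\in\cW(\Sigma)$, and exponents $0\le s_p\to\infty$, with
\[
\int_\Sigma\nabla\Phi_p\cdot\nabla\Phi=s_p(s_p+n-2)\int_\Sigma\Phi_p\cdot\Phi\qquad\text{for all }\Phi\in\cW(\Sigma).
\]
Let $s_*$ be the smallest exponent greater than $1$, and set
\[
\mu=\min\{1,\,2(s_*-1)\}.
\]

Regard each $\Phi_p$ as a $0$-homogeneous field on $\bC$. Integration in polar coordinates shows that $R^{s_p}\Phi_p$ is a Jacobi field. Conversely, let $v$ be a Jacobi field in a ball about $0$. Testing with fields $\eta(R)\Phi_p$ shows that $b(R)=\int_\Sigma v(R\,\cdot)\cdot\Phi_p$ solves
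\[
(R^{n-1}b')'=s_p(s_p+n-2)R^{n-3}b .
\]
One solution is $R^{s_p}$. The other is $R^{2-n-s_p}$, or $\log R$ if $n=2$ and $s_p=0$, and it has infinite energy near $0$. Hence there are constants $b_p$ with
\begin{equation}\label{eq:exp}
v=\sum_pb_pR^{s_p}\Phi_p,\qquad\int_{\bC\cap B_\rho}|v|^2=\sum_p\frac{b_p^2\,\rho^{n+2s_p}}{n+2s_p}.
\end{equation}
The terms with $s_p=0$ are constant on each face.

\subsection{Proof of Theorem \ref{thm:lin}}

Apply \eqref{eq:exp} to $v-\kappa(0)^\perp$. By \eqref{eq:hyp} at $P=0$, no term with $s_p<1$ occurs. So
\[
v=\kappa(0)^\perp+v_1+v_*,
\]
where $v_1$ is a $1$-homogeneous Jacobi field and $v_*$ contains only exponents $s_p\ge s_*$. The three parts are orthogonal on $B_{1/4}$, so each has norm at most $1$ there. By \eqref{eq:exp},
\begin{equation}\label{eq:rest}
\int_{\bC\cap B_\theta}|v_*|^2\le(4\theta)^{n+2+\mu}\qquad\text{for }\theta\le1/4 .
\end{equation}
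It remains to show that $v_1=(AX)^\perp$ for some skew-symmetric $A$. Choosing $A$ of least norm then gives $|A|\le c(\bC)$, by finite dimensionality.

\emph{The field $v_1$ is linear on each face.} Let $e$ belong to the spine. Then $w_e=v_1(\cdot+e)-v_1$ is a Jacobi field on all of $\bC$. As $Dv_1$ is $0$-homogeneous, for large $\rho$ we have
\[
\int_{\bC\cap B_\rho}|w_e|^2\le|e|^2\int_{\bC\cap B_{\rho+|e|}}|Dv_1|^2=O(\rho^n).
\]
By \eqref{eq:exp}, $w_e$ is constant on each face. Thus $v_1(x,y)=v_1(x,0)+w_y$. Inside each face $v_1$ is harmonic, hence smooth. So $w_y$ is smooth and $1$-homogeneous in $y\in\R^m$, and therefore linear in $y$. Then $v_1(x,0)$ is harmonic and $1$-homogeneous on each planar wedge, so it is linear as well.

\emph{The part $v_1(x,0)$ is a rotation.} It satisfies A) of Definition \ref{def:int}, because $v_1\in\cW$. Test the equation for $v_1$ with $\phi\,a^\perp$, where $a$ is a constant vector and $\phi$ is a bump function at a point of an edge. Integrating by parts gives B). By integrability, $v_1(x,0)=(A_0x)^\perp$ with $A_0$ skew-symmetric.

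\emph{The part $w_y$ tilts the spine.} Let $\cT=\{a^\perp:a\in\R^{2+k}\times\{0\}\}$, a subspace of the finite-dimensional space of fields that are constant on each face. We claim that $w_e\in\cT$ for each unit vector $e$ of the spine. Put $\eps=\mu/2n$, and fix $\alpha$ so small that $(1+\eps)(2-\alpha)>2$. For small $t>0$ put $P=te$ and $\rho=t^{1+\eps}$. On $\bC\cap B_\rho(P)$ we have $v_1=tw_e+O(\rho)$, and so
\[
tw_e-(\kappa(P)-\kappa(0))^\perp=(v-\kappa(P)^\perp)-v_*+O(\rho).
\]
The left side is constant on each face. Average the square over $\bC\cap B_\rho(P)$, and use \eqref{eq:hyp} at $P$ and \eqref{eq:rest} with $\theta=2t$. We get
\[
t^2\operatorname{dist}(w_e,\cT)^2=O\big(\rho^{2-\alpha}+\rho^{-n}t^{n+2+\mu}+\rho^2\big)=o(t^2).
\]
This proves the claim. So $w_y=(Ly)^\perp$ for a linear map $L:\R^m\to\R^{2+k}$.

The matrix $A(x,y)=(A_0x+Ly,\,-L^Tx)$ is skew-symmetric. Since the spine is tangent to every face, $v_1=(AX)^\perp$. \qed

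\section{Inhomogeneous blow-ups}\label{sec:blow}

\subsection{Blowing up}

Let $M_i\to\bC$ in $B_1$, with $\beta_i^2:=E(M_i,\bC,B_1)$ positive and tending to $0$. Assume that each point $P\in B_{1/2}$ of the spine is a limit of points $Z_i(P)$ with $\theta_{M_i}(Z_i(P))\ge\theta_\bC(0)$. By Lemma \ref{lem:Y}, each point $P\in B_{1/2}$ of an edge is likewise a limit of points $Z_i(P)$ with density at least $\theta_\bC(P)$. In both cases let $\zeta_i(P)$ be the component of $Z_i(P)-P$ normal to the spine of $\bC_P$.

Apply Theorem \ref{thm:est} to $s^{-1}(M_i-P)$, with $s=1/2$ on the spine, and $s=r(P)/c(\bC)$ on the edges. For large $i$ and all $\rho\le s/2$, we get
\begin{equation}\label{eq:atP}
|\zeta_i(P)|\le c\beta_i,\qquad\int_{M_i\cap B_\rho(Z_i(P))}d^2_{\bC+\zeta_i(P)}\le c_\alpha\,\rho^{n+2-\alpha}\beta_i^2 .
\end{equation}
The constants are uniform along the spine, and locally uniform along the edges.

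By (F3) we can pass to a subsequence such that $\beta_i^{-1}u_i\to v$ in $C^1_{loc}(B_1\cap\reg\bC)$. Then $\int_{\bC\cap B_1}|v|^2\le1$. We can also arrange that $\beta_i^{-1}\zeta_i(0)$ converges, and that the measures $\nu_i=\beta_i^{-2}d_\bC^2\,\mu_{M_i}$ converge to a measure $\nu$.

\begin{prop}\label{prop:blow}
In this situation:

A) $\nu(B_{1/2}\cap\sing\bC)=0$.

B) $v$ satisfies \eqref{eq:hyp}, with $\kappa(0)=\lim\beta_i^{-1}\zeta_i(0)$.

C) $v$ is a Jacobi field in $B_{1/4}$.
\end{prop}

\begin{proof}
Let $P\in B_{1/2}\cap\sing\bC$. Since $d_\bC\le d_{\bC+\zeta_i(P)}+|\zeta_i(P)|$, estimate \eqref{eq:atP} gives $\nu(B_\rho(P))\le c\rho^n$ for small $\rho$. The constant is locally uniform on each stratum, and $\haus^n(\sing\bC)=0$. This proves A).

Let $\kappa(P)$ be any subsequential limit of $\beta_i^{-1}\zeta_i(P)$. On compact subsets of $\reg\bC$, we eventually have $d_{\bC+\zeta_i(P)}(X+u_i(X))=|u_i(X)-\zeta_i(P)^\perp|$. So \eqref{eq:atP} and Fatou's lemma give
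\begin{equation}\label{eq:vP}
\int_{\bC\cap B_\rho(P)}|v-\kappa(P)^\perp|^2\le c_\alpha\,\rho^{n+2-\alpha}\qquad\text{for }\rho\le s/2 ,
\end{equation}
at points of the spine and of the edges alike. This contains B). We prove C) one stratum at a time.

\emph{Faces.} Let $V$ be a smooth vector field defined near $\bC$, supported in a compact subset of $B_{1/2}$. Suppose that near each regular point, $V$ is constant in the directions normal to $\bC$. Such a $V$ is admissible in \eqref{eq:fv} for large $i$, because the supports converge. On the graph of $u_i$, with area element $J_i$, we have
\begin{equation}\label{eq:linearize}
(\dv_{M_i}V)\,J_i=\dv_\bC V+Du_i\cdot D(V^\perp)+O(|Du_i|^2),
\end{equation}
where $V^\perp$ is the part normal to $\bC$. Moreover,
\begin{equation}\label{eq:two}
\int_{M_i}\dv_{M_i}V=O(\beta_i^2),\qquad\int_\bC\dv_\bC V=0 .
\end{equation}
Take $V$ supported near one face, divide by $\beta_i$, and let $i\to\infty$. We find that $v$ is harmonic on each face in $B_{1/2}$.

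\emph{Edges.} Near a point of an edge, choose coordinates $(x',y')$ in which $\bC=\bY\times\R^{n-1}$, and put $t=|x'|$. Parameterize each of the three half-planes by $(t,y')$. Interior estimates for harmonic functions, and \eqref{eq:vP} with $\alpha=1/2$ at the point $P=(0,y')$, give
\[
|v(t,y')-\kappa(P)^\perp|+t\,|Dv(t,y')|\le c\,t^{3/4}.
\]
So $Dv\in L^2$ up to the edge, and the traces of $v$ at $P$ are $\kappa(P)^\perp$. Thus $v\in\cW$ near the edge.

Let $a$ be a constant vector normal to the edge. Let $\phi(t,y')$ be smooth, with small support, and independent of $t$ for small $t$. If $\tau_1,\tau_2,\tau_3$ are the unit vectors along the rays of $\bY$, then
\[
V=\phi\big(\max_jx'\cdot\tau_j,\ y'\big)\,a
\]
is a field of the kind considered above, and $V^\perp=\phi\,a^\perp$ on $\bC$.

Fix a small $\eps>0$, and remove from $M_i$ the graph over $\{t>\eps\}$. For large $i$, the part of the remainder in $\spt V$ lies in $\{t<2\eps\}$, and has mass at most $c\eps$. There $V=\phi(0,y')a$, so $\dv_\bC V=0$ and
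\[
|\dv_{M_i}V|=|a\cdot(\nabla_{y'}\phi)^\perp|\le c\sum_j|e_j^\perp| ,
\]
where the $e_j$ are an orthonormal basis of the edge. By Theorem \ref{thm:est} A) with $T=e_j$, and Cauchy--Schwarz, the remainder contributes at most $c\,\eps^{1/2}\beta_i$ to the first integral in \eqref{eq:two}. Use \eqref{eq:linearize} on the graph, divide by $\beta_i$, and let first $i\to\infty$ and then $\eps\to0$. We obtain
\begin{equation}\label{eq:edge}
\int_\bC Dv\cdot D(\phi\,a^\perp)=0 .
\end{equation}

Now let $\varphi\in\cW$ be any test field with small support near the edge. View it as a single map from the half-space $\{t>0\}$ into the direct sum of the three normal spaces. Split it orthogonally as $\varphi=\varphi'+\varphi''$, where $\varphi'$ takes values in the subspace of triples of the form $a^\perp$. By the trace condition, $\varphi''$ has zero trace. So $\varphi''$ is a $W^{1,2}$-limit of smooth fields supported inside the faces. On the other hand, $\varphi'$ is a $W^{1,2}$-limit of sums of fields $\phi\,a^\perp$ as in \eqref{eq:edge}. Hence $\int_\bC Dv\cdot D\varphi=0$. We conclude that $v$ is a Jacobi field in $B_{1/2}\cap\{r>0\}$.

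\emph{Spine.} For small $\eps$, cover $B_{1/4}\cap\{\eps/2\le r\le\eps\}$ by $c\,\eps^{-m}$ balls $B_{2\eps}(P)$ centered on the spine. Apply \eqref{eq:cacc} to $v-\kappa(P)^\perp$, with a cutoff supported in $B_{4\eps}(P)\cap\{r>\eps/4\}$. By \eqref{eq:vP} with $\alpha=1/2$, each ball contributes at most $c\,\eps^{n-1/2}$ to the energy in this region. Summing over the balls, and then over dyadic scales, gives
\[
\int_{\bC\cap B_{1/4}\cap\{r<\eps\}}|Dv|^2\le c\,\eps^{3/2}.
\]
In particular $v\in\cW(B_{1/4})$.

Let $\varphi\in\cW(B_{1/4})$ have compact support. The embedding $W^{1,2}\subset L^4$ on the two-dimensional slices $\{y=\mathrm{const}\}$ gives $\int_{\bC\cap\{r<\eps\}}|\varphi|^2=O(\eps)$. Let $\chi_\eps(r)$ vanish for $r\le\eps/2$ and equal $1$ for $r\ge\eps$, with $|\chi_\eps'|\le4/\eps$. Testing with $\chi_\eps\varphi$, we get
\[
\Big|\int_\bC\chi_\eps\,Dv\cdot D\varphi\Big|\le\frac4\eps\int_{\bC\cap\{r<\eps\}}|Dv|\,|\varphi|=O(\eps^{-1+3/4+1/2})\to0 .
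\]
This proves C).
\end{proof}

\subsection{Non-linear decay: Proof of Theorem \ref{thm:main}}

Take $\mu$ from Theorem \ref{thm:lin}, and fix $\theta$. Consider any sequence $M_i,Z_i$ which satisfies the hypotheses with $\delta_i\to0$. It suffices to prove the conclusion along a subsequence, with $c$ and $\gamma$ depending only on $\bC$.

Put $\beta_i^2=E(M_i,\bC,B_1)$, so that $\beta_i^2\le E_{\delta_i}(M_i,\bC,1)\to0$. By Lemma \ref{lem:mult}, $M_i\to\bC$ in $B_1$. By Theorem \ref{thm:est} C), $|\zeta_i|\le c(\bC)\beta_i$ for large $i$. Since $\mu\le1$, the mean curvature term of the excess decays by scaling alone. So it is enough to find rotations $q_i$ with $|q_i-\Id|\le c(\bC)\beta_i$, such that $\bC_i=q_i(\bC)+\zeta_i$ satisfies
\begin{equation}\label{eq:goal}
\int_{M_i\cap B_\theta}d_{\bC_i}^2\le c(\bC)\,\theta^{n+2+\mu}\beta_i^2 .
\end{equation}
If $\beta_i=0$ for infinitely many $i$, we take $q_i=\Id$. So assume $\beta_i>0$.

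By the no-holes condition we are in the setting of Proposition \ref{prop:blow}, with $Z_i(0)=Z_i$. Let $v$ be the blow-up, let $A$ be the matrix given by Theorem \ref{thm:lin}, and set $q_i=\exp(\beta_iA)$. Then $d_{\bC_i}(X)=d_\bC(q_i^{-1}(X-\zeta_i))$, and uniformly on $B_1$,
\[
q_i^{-1}(X-\zeta_i)=X-\beta_i(\kappa(0)+AX)+o(\beta_i).
\]
In particular $d_{\bC_i}\le d_\bC+c(\bC)\beta_i$, which proves \eqref{eq:goal} when $\theta>1/4$.

Let $\theta\le1/4$, and let $\nu'$ be a subsequential limit of the measures $\beta_i^{-2}d_{\bC_i}^2\,\mu_{M_i}$. The last inequality gives $\nu'\le2\nu+c\,\mu_\bC$. So $\nu'$ is supported in $\bC$, and by Proposition \ref{prop:blow} A) it does not charge $B_{1/2}\cap\sing\bC$. On $\reg\bC$, graphical convergence shows that $\nu'=|v-(\kappa(0)+AX)^\perp|^2\mu_\bC$. Therefore, along the subsequence,
\[
\lim_i\beta_i^{-2}\int_{M_i\cap B_\theta}d_{\bC_i}^2=\int_{\bC\cap B_\theta}|v-(\kappa(0)+AX)^\perp|^2\le c(\bC)\,\theta^{n+2+\mu}.
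\]
This proves \eqref{eq:goal} for large $i$. \qed

\section{Equiangular nets in $\bbS^2$}\label{sec:nets}

The next result is proved in \cite{CES} by a separate computation for each of the eight nets. For $k=1$, Wang \cite{Wa} gave another proof using Dirichlet-to-Neumann maps. We observe that it follows from the sign count behind the rigidity theorems of Cauchy and Dehn \cite{De} for convex polyhedra.

\begin{theorem}
Every polyhedral cone $\bC_0\subset\R^3\subset\R^{2+k}$ is integrable in $\R^{2+k}$.
\end{theorem}

We use two known facts. First, the net $\Gamma\subset\bbS^2$ of such a cone is connected, and cuts the sphere into convex polygons with at least three sides, each contained in an open hemisphere (see the list in \cite{He,Tay}). In particular its dual graph is simple. Second, \emph{Cauchy's lemma} \cite{AZ} states the following. If a non-empty set of edges of a simple plane graph is marked with signs, then there is a vertex, incident to a marked edge, around which the signs change at most twice.

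\begin{proof}
Let $v$ be a linear compatible Jacobi field. Conditions A) and B) hold separately for the component of $v$ in $\R^3$ and for each of its other $k-1$ coordinates. We treat one such component at a time. Let $p$ be a vertex of $\Gamma$, with outgoing unit tangents $\tau_1,\tau_2,\tau_3$, and put $n_j=p\times\tau_j$.

On the three wedges at $p$, the component in $\R^3$ has the form $f_jn_j$, with $f_j$ linear. The conditions say that $\sum_jf_j(p)=0$, and that $f_j(\tau_j)$ does not depend on $j$. So there is a $b_p\in\R^3$ with $b_p\cdot\tau_j=-f_j(p)$ and $b_p\cdot p=f_j(\tau_j)$. The component then equals $(b_p\times x)^\perp$ on all three wedges.

Any other coordinate is given by linear functions $f_j$ such that $f_j(p)$ does not depend on $j$, and $\sum_jf_j(\tau_j)=0$. So it equals $b_p\cdot x$ on all three wedges, for some $b_p\in\R^3$.

In either case, if an arc $e$ joins $p$ to $p'$, then $b_{p'}-b_p$ is normal to the plane of $e$. Write $b_{p'}-b_p=t_en_e$, where $n_e$ is the unit normal pointing to the left as we travel from $p$ to $p'$. The number $t_e$ does not depend on the direction of travel. Going once around a polygon, we get
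\[
\sum_et_en_e=0,
\]
where the $n_e$ are the inner normals of its sides.

These normals are, in cyclic order, the vertices of the polar polygon, which is convex and lies in an open hemisphere. Suppose that the $t_e$ around the polygon are not all zero, and that the non-zero ones change sign at most twice. Then some linear function is positive at the $n_e$ with $t_e>0$, and negative at those with $t_e<0$. This contradicts the displayed relation. By Cauchy's lemma for the dual graph, every $t_e$ vanishes. So $b_p$ does not depend on $p$.

Hence there are $b,b^1,\dots,b^{k-1}\in\R^3$ such that $v$ is the normal part of
\[
x\mapsto(b\times x,\ b^1\cdot x,\ \dots,\ b^{k-1}\cdot x).
\]
This map is the restriction to $\R^3$ of a skew-symmetric map of $\R^{2+k}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} M. Aigner and G. M. Ziegler, \emph{Proofs from THE BOOK}, Springer. Chapters ``Three applications of Euler's formula'' and ``Cauchy's rigidity theorem''.

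\bibitem{All} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem{AA} W. K. Allard and F. J. Almgren, Jr., \emph{On the radial behavior of minimal surfaces and the uniqueness of their tangent cones}, Ann. of Math. (2) \textbf{113} (1981), 215--265.

\bibitem{CES} M. Colombo, N. Edelen and L. Spolaor, \emph{The singular set of minimal surfaces near polyhedral cones}, J. Differential Geom. \textbf{120} (2022), 411--503. We refer to the version arXiv:1709.09957.

\bibitem{De} M. Dehn, \emph{\"Uber die Starrheit konvexer Polyeder}, Math. Ann. \textbf{77} (1916), 466--473.

\bibitem{EL} N. Edelen and C. Li, \emph{Regularity of free boundary minimal surfaces in locally polyhedral domains}, arXiv:2006.15441.

\bibitem{He} A. Heppes, \emph{Isogonale sph\"arische Netze}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. \textbf{7} (1964), 41--48.

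\bibitem{GMT} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{3}, 1983.

\bibitem{Sim} L. Simon, \emph{Cylindrical tangent cones and the singular set of minimal submanifolds}, J. Differential Geom. \textbf{38} (1993), 585--652.

\bibitem{ST} S. Stuvard and Y. Tonegawa, \emph{The epsilon-regularity theorem for Brakke flows near triple junctions}, arXiv:2510.02969.

\bibitem{Tay} J. E. Taylor, \emph{The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces}, Ann. of Math. (2) \textbf{103} (1976), 489--539.

\bibitem{Wa} G. Wang, \emph{Index of embedded networks in the sphere}, arXiv:2110.12653.

\bibitem{Wh} B. White, \emph{Stratification of minimal surfaces, mean curvature flows, and harmonic maps}, J. Reine Angew. Math. \textbf{488} (1997), 1--35.

\end{thebibliography}

\end{document}
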